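\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\let\eps=\varepsilon
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\piu}{\pi_{\mathrm u}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Embedding hypergraphs of bounded codegree]{Embedding hypergraphs of bounded codegree into uniformly dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $3$-uniform hypergraph in which every pair of vertices lies in at most $\Delta$ edges has uniform Tur\'an density at most $1-(1-o(1))/\Delta$, however many vertices it has. Cliques show that this is asymptotically best possible. We also prove that a linear $3$-uniform hypergraph of maximum degree $\Delta$ has ordinary Tur\'an density at most $1-(3/2-o(1))/\Delta$, which is again asymptotically best possible. Both results follow from a local lemma with optimal constant for events that depend on three variables each.
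\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an densities and degrees}
The \emph{Tur\'an density} $\pi(F)$ of a graph or hypergraph $F$ is the limit, as $n\to\infty$, of the largest edge density of an $F$-free graph or hypergraph on $n$ vertices. For graphs, the Erd\H os--Stone theorem~\cite{ESt} expresses it in terms of the chromatic number. Together with greedy colouring, this shows that every graph $F$ of maximum degree $\Delta\ge1$ satisfies
\begin{equation}\label{eq:graphs}
\pi(F)\le 1-\frac1\Delta\,,
\end{equation}
with equality for $K_{\Delta+1}$. So no graph is harder to embed than the clique of the same maximum degree. We prove two asymptotic analogues of this fact for hypergraphs.

All our hypergraphs are finite and $3$-uniform. The \emph{codegree} of a pair of vertices is the number of edges containing it, and a hypergraph is \emph{linear} if all codegrees are at most one.

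\subsection{Uniformly dense hypergraphs}
The value of $\pi(K_t^{(3)})$ is unknown for every $t\ge4$. Erd\H os and S\'os~\cite{ES} proposed a variant of the problem in which the edges of the host have to be evenly distributed.

\begin{dfn}
A hypergraph on $n$ vertices is \emph{$(d,\delta)$-dense} if every vertex set $U$ spans at least $d\binom{|U|}3-\delta n^3$ edges. The \emph{uniform Tur\'an density} $\piu(F)$ is the supremum of those $d$ such that for every $\delta>0$ there are arbitrarily large $F$-free $(d,\delta)$-dense hypergraphs.
\end{dfn}

The basic construction is due to R\"odl~\cite{Ro} for $t=4$ and to Reiher, R\"odl, and Schacht~\cite{RRS18} in general.

\begin{exmp}\label{ex:rodl}
Colour the pairs of $[n]$ randomly with $t-2$ colours, and let $i<j<k$ form an edge if $ij$ and $ik$ have different colours. For every $\delta>0$ this hypergraph is $(1-\frac1{t-2},\delta)$-dense with high probability. It contains no $K_t^{(3)}$, by the pigeonhole principle at the smallest vertex. All codegrees of $K^{(3)}_{\Delta+2}$ equal $\Delta$, and the construction gives $\piu(K^{(3)}_{\Delta+2})\ge 1-1/\Delta$.
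\end{exmp}

Reiher, R\"odl, and Schacht~\cite{RRS16} showed that this example is optimal for the tetrahedron under a stronger quasirandomness assumption, and they asked in~\cite{RRS18} whether it determines $\piu(K_t^{(3)})$ for all $t$. The case $t=4$ was settled by Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu~\cite{KKL} and by Buci\'c~\cite{Bu}. Lin and Zhou~\cite{LZ} settled all sufficiently large $t$. We show that the density in Example~\ref{ex:rodl} is asymptotically the threshold for the whole class of hypergraphs with codegrees at most $\Delta$.

\begin{thm}[Main result]\label{thm:main}
For every $\eps>0$ there is $\Delta_0$ such that for all $\Delta\ge\Delta_0$, every hypergraph $F$ of maximum codegree at most $\Delta$ satisfies
\[
\piu(F)\le 1-\frac{1-\eps}{\Delta}\,.
\]
\end{thm}

The number of vertices of $F$ is not restricted. Our method also gives a counterpart of~\eqref{eq:graphs} for the ordinary Tur\'an density.

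\begin{thm}\label{thm:linear}
For every $\eps>0$ there is $\Delta_0$ such that for all $\Delta\ge\Delta_0$, every linear hypergraph $F$ of maximum degree at most $\Delta$ satisfies
\[
\pi(F)\le 1-\frac{3/2-\eps}{\Delta}\,.
\]
\end{thm}

The constant $3/2$ is optimal. Indeed, a Steiner triple system on $2\Delta+1$ points is not contained in a balanced blow-up of $K^{(3)}_{2\Delta}$, whose density tends to $(1-\frac1{2\Delta})(1-\frac1\Delta)$.

\subsection{A local lemma with optimal constant}
Both theorems reduce to colouring problems of the following kind.

\begin{dfn}
A \emph{$(K,\Delta)$-system} consists of
\begin{enumerate}[label=(\roman*)]
\item a linear hypergraph $G$ of maximum degree at most $\Delta$, whose vertices and edges are called \emph{variables} and \emph{triples},
\item disjoint finite sets $\Omega_v$ of \emph{colours}, one for each variable $v$, each carrying a probability measure, always written $\mu$, and
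\item for every triple $uvw$, a set of \emph{forbidden selections} $abc\in\Omega_u\times\Omega_v\times\Omega_w$.
\end{enumerate}
We require that if any one colour of a selection is fixed and the other two are drawn independently from $\mu$, then the selection is forbidden with probability at most $K/\Delta$. A \emph{solution} is a choice of one colour for each variable that contains no forbidden selection.
\end{dfn}

Write $u\sim v$, and call $u,v$ \emph{neighbours}, if they are distinct variables of a common triple $uvw$. For $a\in\Omega_u$ and $b\in\Omega_v$ we then put
\[
h(a,b)=\mu\{c\in\Omega_w\colon abc\text{ is forbidden}\}\,.
\]
Given $\eta>0$, the pair $ab$ is \emph{hard} if $h(a,b)>1-\eta$. The \emph{load} of $a\in\Omega_u$ is
\[
\ell(a)=\sum_{v\sim u}\mu\{b\in\Omega_v\colon ab\text{ is hard}\}\,.
\]
The next result says that, for large $\Delta$, only hard pairs can prevent a solution.

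\begin{thm}\label{thm:key}
For all $K\ge1$ and $\eps,\eta\in(0,\frac12]$ there is $\Delta_0$ such that a $(K,\Delta)$-system with $\Delta\ge\Delta_0$ has a solution whenever
\[
\sum_{a\in\Omega_v}\mu(a)\ell(a)\le1-\eps\qquad\text{for every variable }v\,.
\]
\end{thm}

\begin{cor}\label{cor:lll}
For all $K\ge1$ and $\eps>0$ and all sufficiently large $\Delta$, a $(K,\Delta)$-system has a solution if the forbidden selections of each triple have measure at most $(1-\eps)/\Delta$.
\end{cor}

The Lov\'asz local lemma~\cite{EL} gives this with $1/(3e)$ in place of $1-\eps$. The constant $1$ is optimal, since $K_{\Delta+1}$ has no proper $\Delta$-colouring (add an irrelevant third variable to each edge).

For constraints on two variables, results of this type are due to Reed and Sudakov~\cite{RS}, Loh and Sudakov~\cite{LS}, Glock and Sudakov~\cite{GS}, and Kang and Kelly~\cite{KK}. Constraints on more variables are treated by Delcourt and Postle~\cite{DP} under small codegree assumptions, whereas here $h(a,b)$ may take any value. The idea that only hard pairs matter comes from Lin and Zhou~\cite[Lemma~2.4]{LZ}. They prove such a statement for the system formed by the edges and triangles of a complete graph, with the same forbidden selections on every triangle. Their proof gives one colour to all edges of suitable perfect matchings, a device that is not available in an arbitrary system.

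Section~\ref{sec:tools} collects our tools. In Section~\ref{sec:proc} we analyse a random procedure that colours almost all variables. In Section~\ref{sec:embed} we complete the colouring and deduce the results above. Section~\ref{sec:conc} discusses what remains open.

\section{Palettes and probabilistic tools}\label{sec:tools}

A \emph{palette} is a set $P\subseteq\Omega^3$, where $\Omega$ is finite and nonempty, and its \emph{density} is $|P|/|\Omega|^3$. A hypergraph $F$ is \emph{$P$-colourable} if its vertices can be ordered and its pairs given colours $c_{ij}\in\Omega$ so that $(c_{ij},c_{ik},c_{jk})\in P$ for every edge $i<j<k$. The regularity method enters only through the following theorem of Lamaison~\cite{La}.

\begin{thm}\label{thm:palette}
For every hypergraph $F$ with at least one edge, $\piu(F)$ is the supremum of the densities of the palettes $P$ for which $F$ is not $P$-colourable.
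\end{thm}

The degree condition in the definition of a system will come from a standard reweighting.

\begin{lemma}\label{lem:lagr}
Let $Q\subseteq\Omega^3$ have density at most $q$. There is a probability measure $\mu$ on $\Omega$ with $\mu^3(Q)\le q$ such that $Q$ has conditional probability at most $3q$, given any colour from the support of $\mu$ in any one position.
\end{lemma}

\begin{proof}
Let $\mu$ minimise $\mu^3(Q)$. At each colour of the support, the partial derivative of this cubic form equals $3\mu^3(Q)$. That derivative is the sum of the three conditional probabilities.
\end{proof}

We use the local lemma in the following form (see~\cite{MR}).

\begin{thm}\label{thm:LLL}
Consider finitely many events, each determined by a specified set of independent random variables. Suppose that for each event, the probabilities of the events sharing a variable with it, itself included, sum to at most $1/4$. Then with positive probability none of the events occurs.
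\end{thm}

Let $\omega=(\omega_1,\dots,\omega_n)$ have independent coordinates and let $\omega'$ be an independent copy. Write $\omega^I$ for $\omega$ with the coordinates in $I$ taken from $\omega'$. A coordinate $u$ is \emph{pivotal} for a function $f$ if $f(\omega^I)\ne f(\omega^{I\cup\{u\}})$ for some $I$. The identity in the next proof is of the type used by Chatterjee~\cite{Ch}.

\begin{lemma}\label{lem:cov}
If $f$ and $g$ take values in $[0,1]$, then $|\Cov(f,g)|$ is at most the expected number of coordinates that are pivotal for both.
\end{lemma}

\begin{proof}
Telescope $g(\omega)-g(\omega')$, and exchange $\omega_u$ with $\omega'_u$ in the $u$-th term. This gives
\[
\Cov(f,g)=\frac12\sum_{u=1}^n\EE\Bigl[\bigl(f(\omega)-f(\omega^{\{u\}})\bigr)\bigl(g(\omega^{[u-1]})-g(\omega^{[u]})\bigr)\Bigr]\,.\qedhere
\]
\end{proof}

Our last tool follows from~\cite[Theorem~2]{BBLM} and Jensen's inequality.

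\begin{thm}\label{thm:moment}
Let $Z$ be a bounded function of $\omega$ and put $W=\sum_u(Z(\omega)-Z(\omega^{\{u\}}))^2$. Then $\|Z-\EE Z\|_q\le4\sqrt q\,\|\sqrt W\|_q$ for all $q\ge2$.
\end{thm}

\section{A random colouring procedure}\label{sec:proc}

Fix a system satisfying the hypothesis of Theorem~\ref{thm:key}. Put
\begin{gather*}
\gamma=\frac\eps2\,,\qquad J=\Bigl\lfloor\frac{4K}\gamma\Bigr\rfloor+1\,,\qquad \beta=\frac{\gamma^2\eta}{2J}\,,\qquad \eta'=\Bigl(\frac\eta{2J}\Bigr)^{13},\\
\Phi(p)=\frac p2\exp\Bigl(-\frac{52J^2K}{\eta'p}\Bigr)\,,\qquad \rho=\Phi\Bigl(\frac\gamma4\Bigr)\,,\qquad\Lambda=\frac{2J^2K}\rho\,,
\end{gather*}
with $\Phi(0)=0$. Let $R$ be an integer that is large in terms of $K,\eps,\eta$, and put $m=R^{14}$ and $r=Jm$. The letter $C$ denotes constants depending only on $K,\eps,\eta$. The symbols $O$ and $o$ refer to $\Delta\to\infty$. They may also depend on $R$, but they are uniform in the system and in everything we condition on.

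Call a pair $ab$ \emph{heavy} if $h(a,b)\ge\Delta^{-1/3}$. For $a\in\Omega_u$ and $v\sim u$ we have
\begin{equation}\label{eq:deg}
\sum_{b\in\Omega_v}\mu(b)h(a,b)\le K/\Delta\,.
\end{equation}
So the hard partners of $a$ in $\Omega_v$ have measure at most $2K/\Delta$, and its heavy partners have measure at most $K\Delta^{-2/3}$. If $ab$ is not hard, let $A(a,b)$ be the set of colours $c$ such that $abc$ is forbidden and neither $ac$ nor $bc$ is heavy. If $ab$ is hard, let $A(a,b)=\varnothing$.

The main difficulty is that one heavy pair can exclude a constant fraction of the colours of the third variable, so a few such pairs can exclude all of them. We cannot afford to avoid heavy pairs. Instead, each variable holds a few random colours that heavy pairs must not exclude. This makes it very likely that many other colours survive as well.

\subsection{The schedule}
We first reweight the colours as in the Caro--Wei bound and its fractional version~\cite{KP}. The \emph{level} of a colour $a$ is $j(a)=\lfloor\ell(a)/\gamma\rfloor+1$. It lies in $[J]$, because $\ell(a)\le4K$. In each $\Omega_v$ discard the levels of measure less than $\beta$. On the remaining colours define the probability measure
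\[
\nu_v(a)=\frac{\mu(a)}{\gamma j(a)\zeta_v}\,,
\]
where $\zeta_v$ is a normalising factor. The $\mu$-mean of $\gamma j$ is at most $1-\gamma$, and the discarded colours have measure at most $\gamma^2\eta/2$. By Jensen's inequality, $1/\gamma\ge\zeta_v\ge\frac1{1-\gamma}-\frac\gamma2\ge1+\frac\gamma2$. Hence $\mu/J\le\nu_v\le J\mu$ on the remaining colours, and every $a\in\Omega_v$ satisfies
\begin{equation}\label{eq:hard}
\sum_{u\sim v}\nu_u\{b\colon ab\text{ is hard and }j(b)\ge j(a)\}\le\frac{\ell(a)}{\gamma j(a)(1+\gamma/2)}\le1-\frac\gamma3\,.
\end{equation}

Divide the \emph{times} $1,\dots,r$ into $J$ intervals of length $m$, belonging to the levels $J,J-1,\dots,1$ in this order. Independently, each variable $v$ draws a level according to $\nu_v$, and then a time $t_v$ uniformly from the corresponding interval. Let $\nu_{v,t}$ be $\mu$ conditioned on the level of the time $t$. Thus $\nu_{v,t}\le\mu/\beta$.

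Next $v$ draws independently from $\nu_{v,t_v}$ a set $\Gamma_v$ of twelve \emph{guards} (with repetition), one \emph{placeholder}, and $R$ \emph{candidates}. These colours are the \emph{entries} of $v$. Each has law $\nu_v$, and we distinguish entries by their positions. Each candidate also receives a uniform \emph{mark} in $[0,1]$. The time, entries, and marks form the \emph{seed} of $v$.

\subsection{The procedure}
At time $t$, all variables $v$ with $t_v=t$ try simultaneously to obtain a colour $\xi_v$. The following notions refer to the state just before time $t$. We allow $t=r+1$, which describes the final state.

The \emph{protected set} $D_z$ of a variable $z$ consists of its guards, its placeholder if $t_z\ge t$, and $\xi_z$ if $z$ is coloured. A colour $x\in\Omega_v$ is \emph{blocked} if there is a triple $vyz$ such that $y$ is coloured and one of the following holds.
\begin{enumerate}[label=(B\arabic*)]
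\item The pair $x\xi_y$ is hard.
\item The pair $x\xi_y$ is heavy and $A(x,\xi_y)$ meets $D_z$.
\item The pair $x\xi_y$ is not heavy, $z$ is coloured, and $\xi_z\in A(x,\xi_y)$.
\end{enumerate}
If $vyz$ is a triple, $y$ and $z$ were coloured at different times, and $\xi_y\xi_z$ is heavy, then $A(\xi_y,\xi_z)$ is an \emph{obstacle} at $v$.

The variable $v$ takes its first candidate $x$ that is not blocked, lies in no obstacle, and has mark less than a threshold $\alpha(x)$. If there is none, $v$ stays uncoloured.

The thresholds play the part of the equalising coin flips of the semi-random method~\cite{MR}. To define them, consider the \emph{$v$-muted procedure}, in which $v$ is never coloured and $D_v=\varnothing$, while all other variables follow the same rules with the same thresholds. It does not depend on the seed of $v$. For this procedure just before time $t$, let
\begin{itemize}
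\item $\sigma_{v,t}(x)$ be the probability that $x\in\Omega_v$ is not blocked,
\item $\kappa_{v,t}(x)$ be the probability that $x$ is not blocked by (B1), and
\item $\Pi_{v,t}(A)$ be the expected number of triples producing the obstacle $A\subseteq\Omega_v$.
\end{itemize}
We regard $\Pi_{v,t}$ as a measure on the subsets of $\Omega_v$. Given $t_v=t$ and $\Gamma_v$, put
\[
\lambda(x)=\Pi_{v,t}\{A\colon x\in A,\ A\cap\Gamma_v=\varnothing\}\,,\qquad
\alpha(x)=\min\Bigl\{1,\frac{\rho e^{\lambda(x)-\Lambda}}{\sigma_{v,t}(x)}\Bigr\}\,,
\]
except that $\alpha(x)=0$ if $\sigma_{v,t}(x)<\rho$. Only thresholds of earlier times enter this definition, so it is not circular.

\subsection{Weak dependence}
In the proofs we may give variables $O(1)$ additional entries, for instance those of an independent copy of the seed. A seed is \emph{pinned} if it has been assigned an arbitrary fixed value. Given the times, all unpinned entries will be independent, with laws at most $\mu/\beta$.

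A \emph{witness} in a triple is a hard pair or a forbidden selection formed by entries of its variables. A triple with a witness is \emph{live}. Given the seed of one of its variables, a triple is live with probability $O(1/\Delta)$. Unless we say otherwise, distances are measured along live triples. Let $N(S)$ be the set of variables within distance $r+2$ of $S$. Two sets $S$ and $S'$ are \emph{close} if $N(S)$ meets $N(S')$.

Only a live triple can block a candidate or put it in an obstacle. By induction on the time, the colour and the protected set of a variable are therefore unaffected by muting variables at distance more than $r$. They are also unaffected by replacing the seeds of such variables, provided that both old and new entries are counted. We use this throughout. We also record a direct consequence of the rules.

\begin{enumerate}[label=($*$)]
\item Suppose that all witnesses of $T=vyz$ contain the same heavy pair $bc$ of entries of $y$ and $z$. Then $T$ blocks no entry of $v$. Its only possible effect on $y$ and $z$ is to block one of $b,c$ after the other has been taken. If $bc$ is not hard, this happens precisely when $A(b,c)$ meets $D_v$.
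\end{enumerate}

A triple $T=vyz$ is \emph{loose at $v$} if $a\in A(b,c)$ for some entries $a,b,c$ of $v,y,z$. Given a set $S$ with $S\cap T=\{v\}$, we call $T$ \emph{tangled} if there are such entries and, in addition, either $\{y,z\}$ is close to $S$ in $G-T$, or $T$ has a witness not containing both $b$ and $c$.

\begin{lemma}\label{lem:paths}
Let $S$ and $W$ be sets of $O(1)$ variables, where $S$ contains all variables with pinned seeds. The following statements hold in $G$ and in each of its subhypergraphs.
\begin{enumerate}[label=\upshape(\alph*)]
\item We have $\EE|N(S)|=O(1)$.
\item If no triple meets $S$ in exactly two variables and $y\notin S$, then
\[
\EE\bigl[\one\{y\text{ is close to }S\}\,|N(W)|\bigr]=O(\Delta^{-1})\,.
\]
\item If no triple meets $S$ in exactly two variables and $|T\cap S|=1$, then
\[
\EE\bigl[\one\{T\text{ is tangled}\}\,|N(T)|\bigr]=O(\Delta^{-4/3})\,.
\]
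\end{enumerate}
\end{lemma}

\begin{proof}
Consider a shortest path $T_1,\dots,T_k$ starting in $S$. By linearity, each $T_i$ with $i\ge2$ meets $S\cup T_1\cup\dots\cup T_{i-1}$ in exactly one variable. If also $|T_1\cap S|=1$, then a given sequence of this form is live with probability $O(\Delta^{-k})$, and there are $O(\Delta^k)$ such sequences. If $|T_1\cap S|=2$, the corresponding bounds are $O(\Delta^{1-k})$ and $O(\Delta^{k-1})$. This proves (a).

In (b) only the first case occurs. There are $O(\Delta^{k-1})$ sequences ending in $y$, since $T_k$ is determined by $y$ and one earlier variable. Given the seeds on such a sequence, the expectation of $|N(W)|$ is $O(1)$ by (a).

For (c), write $T=vyz$ with $v\in S$, and fix the positions of $a,b,c$. The event $a\in A(b,c)$ requires that $ab$ is not heavy. So it has probability $O(\Delta^{-1/3})$ given everything except $c$, and likewise given everything except $b$. A shortest path from $S$ to $\{y,z\}$ in $G-T$ avoids $y$ or $z$, and the additional witness in the definition avoids $b$ or $c$. The probabilities of all these paths and witnesses sum to $O(1/\Delta)$. We multiply the two bounds and treat $|N(T)|$ as in (b).
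\end{proof}

A triple $vyz$ \emph{threatens} $x\in\Omega_v$ if $x$ forms a hard pair with an entry of $y$ or $z$, or forms a forbidden selection with a non-heavy pair of their entries. Only a threatening triple can block $x$. Given the seeds of $y$ and $z$, the threatened colours have measure $O(\Delta^{-1/3})$. Now let $S$ be $\{v\}$ or a triple through $v$, containing all variables with pinned seeds. Let $x$ be a fresh random colour with law at most $\mu/\beta$, which is not counted as an entry. By Lemma~\ref{lem:paths}(a) and (b),
\begin{equation}\label{eq:threat}
\sum_{T\ni v}\EE\bigl[\one\{T\text{ threatens $x$, and $T\setminus\{v\}$ is close to }S\}\,|N(T)|\bigr]=o(1)\,.
\end{equation}

We now describe the $v$-muted procedure just before time $t$, as seen from $v$. Let $\chi(x)$ be the indicator that $x$ is not blocked. For $D\subseteq\Omega_v$, let $L_D$ be the set of colours that lie in no obstacle disjoint from $D$. Define $\cL_D$ in the same way from a Poisson family of sets with intensity $\Pi_{v,t}$. Given $x_0\in\Omega_v$, we call the following events \emph{admissible}.
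\begin{enumerate}[label=(E\arabic*)]
\item The colour $x_0$ is not blocked.
\item A neighbour $y$ of $v$, whose seed is pinned, has taken a specified candidate.
\item For a neighbour $y$ of $v$, whose seed is pinned, no colour taken so far forms a hard pair with a specified entry of $y$.
\end{enumerate}
Let $p_E$ be the probability of such an event $E$ in the $v$-muted procedure. In cases (E2) and (E3), Lemma~\ref{lem:paths}(b) shows that $p_E$ differs by $O(1/\Delta)$ from the probability of $E$ in the actual procedure, given the seed of $y$.

\begin{lemma}\label{lem:local}
Fix $x_0\in\Omega_v$, a set $D\subseteq\Omega_v$ of size $O(1)$, and an admissible event $E$. Let $x_1,\dots,x_R\in\Omega_v$ be independent with laws at most $\mu/\beta$. Up to total variation distance $o(1)$, averaged over $x_1,\dots,x_R$, the random objects
\[
\one_E\,,\quad\chi(x_1)\,,\ \dots\,,\ \chi(x_R)\,,\quad L_D\cap\{x_0,\dots,x_R\}
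\]
are independent, the indicators have means $p_E,\sigma_{v,t}(x_1),\dots,\sigma_{v,t}(x_R)$, and the last object has the law of $\cL_D\cap\{x_0,\dots,x_R\}$.
\end{lemma}

\begin{proof}
Let $S=\{v\}$ in case (E1). Otherwise let $S$ be the triple through $v$ and $y$.

First fix all $x_j$, and regard them and the elements of $D$ as the pinned entries of $v$. For $X\subseteq\{x_0,\dots,x_R\}$ and $T\ni v$, let $f_T$ indicate that $T$ produces an obstacle which meets $X$ and misses $D$. Then $\one\{X\subseteq L_D\}=\prod_T(1-f_T)$. If $S$ is a triple, then $\EE f_S=O(\Delta^{-1/3})$, and we omit this factor.

Let $g$ be any $[0,1]$-valued function of $\one_E$, the $\chi(x_j)$, and the $f_{T'}$ with $T'\ne T$. Apply Lemma~\ref{lem:cov} to $f_T$ and $g$, counting the entries of both copies of the seeds. The function $f_T$ has no pivotal variable unless $T$ is loose at $v$ through a heavy pair $bc$. Suppose this is so and $T$ is not tangled. By $(*)$, the pivotal variables of $f_T$ and $g$ then lie in the disjoint sets $N(T\setminus\{v\})$ and $N(S)$, formed in $G-T$. Hence Lemma~\ref{lem:paths}(c) gives $\Cov(f_T,g)=O(\Delta^{-4/3})$.

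By the same lemma, replacing the pinned seed of $y$ by a random one changes $\EE f_T$ by $O(\Delta^{-4/3})$. Moreover $\EE f_T=O(1/\Delta)$. Replace the $f_T$ by their means one at a time. For every $[0,1]$-valued function $g$ of $\one_E$ and the $\chi(x_j)$, we obtain
\[
\EE\bigl[g\,\one\{X\subseteq L_D\}\bigr]=\EE[g]\exp\bigl(-\Pi_{v,t}\{A\colon A\cap X\ne\varnothing=A\cap D\}\bigr)+o(1)\,.
\]
The exponential equals $\PP(X\subseteq\cL_D)$. By inclusion and exclusion, this settles the last object.

Now let $x_j$ be random, and do not count it as an entry. A function of $\one_E,\chi(x_1),\dots,\chi(x_{j-1})$ has all its pivotal variables in $N(S)$. Those of $\chi(x_j)$ lie in the sets $N(T\setminus\{v\})$ with $T$ threatening $x_j$. By Lemma~\ref{lem:cov} and~\eqref{eq:threat}, the absolute value of the covariance is $o(1)$ on average. Also by~\eqref{eq:threat}, unpinning $y$ changes $\chi(x_j)$ with probability $o(1)$. Applying this for $j=1,\dots,R$ proves the lemma.
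\end{proof}

\subsection{The distribution of the colours}
Let $x_1,\dots,x_R$ be the candidates of $v$. Let $\cR_i$ be the event that, at time $t_v$, none of $x_1,\dots,x_{i-1}$ is taken, while $x_i$ lies in no obstacle and has mark less than $\alpha(x_i)$. So $v$ takes $x_i$ precisely if $\cR_i$ holds and $x_i$ is not blocked.

\begin{lemma}\label{lem:dist}
The following hold for every variable $v$ and all $t\le r+1$.
\begin{enumerate}[label=\upshape(\roman*)]
\item For all $x\in\Omega_v$ we have $\Pi_{v,t}\{A\colon x\in A\}\le\Lambda$.
\item We have $\sum_{x\in\Omega_v}\mu(x)\bigl(2\Phi(\kappa_{v,t}(x))-\sigma_{v,t}(x)\bigr)_+=o(1)$.
\item If $t$ is a possible value of $t_v$, $\sigma_{v,t}(x_0)\ge\rho$, and $E$ is admissible, then in the actual procedure
\[
\sum_{i=1}^R\PP(E\cap\cR_i\mid t_v=t,\ \Gamma_v,\ x_i=x_0)\le\frac{p_E}{\sigma_{v,t}(x_0)}+o(1)\,.
\]
\end{enumerate}
\end{lemma}

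If $\sigma_{v,t}(x_0)<\rho$, the sum in (iii) vanishes. So it is always at most $p_E/\rho+o(1)$. Taking $E$ as in (E1) gives
\begin{equation}\label{eq:marg}
\PP(\xi_v=x\mid t_v=t,\ \Gamma_v)\le(1+o(1))\,\nu_{v,t}(x)\qquad\text{for all }x\in\Omega_v\,.
\end{equation}
This bound survives the muting of any one other variable, by Lemma~\ref{lem:paths}(b) with the seed of $v$ pinned.

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
We use induction on $t$, so (iii) and~\eqref{eq:marg} are available for all earlier times.

\smallskip\noindent
\textbf{Step 1: Obstacles.}
Fix a triple $T=vyz$, times $s<s'<t$, and a heavy pair $bc\in\Omega_y\times\Omega_z$. Condition on $t_y=s$, on $t_z=s'$, on the $i'$-th candidate of $y$ being $b$, and on the $i$-th candidate of $z$ being $c$. Let $E$ be the event that $y$ takes its $i'$-th candidate. If both candidates are taken, then $E\cap\cR_i$ holds, where $\cR_i$ refers to $z$.

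With probability $1-O(1/\Delta)$, every witness of $T$ contains these two entries, and $v$ is not close to $\{y,z\}$ in $G-T$. In that case $(*)$ shows that muting $v$ does not affect $E\cap\cR_i$. We may therefore apply (iii) to $z$, with the seed of $y$ pinned, and sum over $i$. Then we average over the seed of $y$, sum over $i'$, and use~\eqref{eq:marg}. In the $v$-muted procedure this gives
\[
\PP(\xi_y=b,\ \xi_z=c\mid t_y=s,\ t_z=s')\le\frac2\rho\,\nu_{y,s}(b)\,\nu_{z,s'}(c)\,.
\]
Thus $b$ and $c$ are taken at different times before $t$ with probability at most $2J^2\mu(b)\mu(c)/\rho$. Summing over all triples through $v$ and all $bc$ with $x\in A(b,c)$ proves (i).

\smallskip\noindent
\textbf{Step 2: Blocking.}
We work in the $v$-muted procedure, with a $\mu$-random colour $x$ as an entry of $v$. Expectations in this step are conditional on $x$, and error terms are estimated on average over $x$.

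Give each neighbour $z$ of $v$ an independent spare seed that the procedure does not use. Let $\tilde D_z$ consist of the guards and the placeholder of that seed. For a triple $vyz$ and $b\in\Omega_y$, put $p(x,b)=\PP(\tilde D_z\cap A(x,b)\ne\varnothing)$. The complement of $A(x,b)$ has $\mu$-measure at least $\eta$, and hence $\nu_z$-measure at least $\eta/(2J)$. The union bound and Jensen's inequality give
\begin{equation}\label{eq:p}
p(x,b)\le13J\,h(x,b)\qquad\text{and}\qquad p(x,b)\le1-\eta'\,.
\end{equation}

Let $k_{yz}$ indicate that $y$ is coloured and $A(x,\xi_y)$ meets $D_z$. For $T=vyz$ put $k_T=\max\{k_{yz},k_{zy}\}$. Define $\tilde k_{yz}$ and $\tilde k_T$ in the same way with $\tilde D$ in place of $D$. If $I$ indicates that (B1) does not block $x$, then $\chi(x)\ge I\prod_T(1-k_T)$.

We replace the $k_T$ by the $\tilde k_T$ one at a time. When treating $T$, let $g$ be the product of $I$ and the current factors of all other triples. We claim that
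\begin{equation}\label{eq:swap}
\EE[g\,k_{yz}]\le\EE[g\,\tilde k_{yz}]+o(1/\Delta)\,.
\end{equation}
Condition on the seed of $y$, and let $b$ be one of its candidates. Put
\[
g'=g\,\one\{y\text{ has taken this candidate}\}\qquad\text{and}\qquad f=\one\{D_z\cap A(x,b)\ne\varnothing\}\,.
\]
The function $f$ vanishes unless $T$ is loose at $z$. If $T$ is loose at $z$ and not tangled with respect to $S=\{z\}$, then it contains no hard pair. The pivotal variables of $f$ and $g'$ then lie in the disjoint sets $N(z)$ and $N(\{v,y\})$, formed in $G-T$. By Lemmas~\ref{lem:cov} and~\ref{lem:paths}(c), the average of $|\Cov(f,g')|$ over $x$ and the seed of $y$ is $O(\Delta^{-4/3})$.

With the same average error, we may compute $\EE f$ in the actual procedure with fresh seeds at $v$ and $y$, keeping the set $A(x,b)$ fixed. There~\eqref{eq:marg} applies. Given $t_z$ and $\Gamma_z$, the remaining element of $D_z$, if any, has law at most $1+o(1)$ times that of the placeholder. So this expectation is at most $p(x,b)+o(h(x,b))$. The mean of $h(x,b)$ is $O(1/\Delta)$, and $g$ does not involve the spare seed of $z$. Summing over the candidates of $y$ proves~\eqref{eq:swap}.

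We have $\EE[\tilde k_{yz}\tilde k_{zy}]=O(\Delta^{-2})$, since this product requires two forbidden selections sharing only the entry $x$. Hence $\EE[g\,k_T]\le\EE[g\,\tilde k_T]+o(1/\Delta)$. After at most $\Delta$ replacements we integrate out the spare seeds and use~\eqref{eq:p} to get
\[
\sigma_{v,t}(x)+o(1)\ge\EE\Bigl[I\prod_y\bigl(1-p(x,\xi_y)\bigr)\Bigr]\ge\EE\Bigl[I\exp\Bigl(-\frac1{\eta'}\sum_yp(x,\xi_y)\Bigr)\Bigr]\,.
\]
Here $y$ runs over the coloured neighbours of $v$. By~\eqref{eq:deg}, \eqref{eq:marg}, and~\eqref{eq:p}, the sum has expectation at most $52J^2K$. Jensen's inequality, conditional on $I=1$, bounds the right side from below by $2\Phi(\kappa_{v,t}(x))$. This proves (ii).

\smallskip\noindent
\textbf{Step 3: The choice at $v$.}
Write $\nu=\nu_{v,t}$, $\sigma=\sigma_{v,t}$, $\Gamma=\Gamma_v$, and $U=\{x\colon\sigma(x)\ge\rho\}$. By~\eqref{eq:hard} and~\eqref{eq:marg}, we have $\kappa_{v,t}\ge\gamma/4$ on the support of $\nu$. So (ii) yields
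\begin{equation}\label{eq:U}
\nu(U)=1-o(1)\,.
\end{equation}
By (i), every $x\in U$ satisfies $\alpha(x)\sigma(x)=c\,e^{\lambda(x)}$, where $c=\rho e^{-\Lambda}$.

Let $a$ be the placeholder, put $D=\Gamma\cup\{a\}$, and choose $S$ as in the proof of Lemma~\ref{lem:local}. With probability $1-o(1)$, no triple through $v$ is tangled, and $S$, if it is a triple, is not loose at $v$. Assume this. Before time $t$, the variable $v$ acts only through (B2), at triples that are loose at $v$ through a heavy pair. Each of these acts as described in $(*)$. Its effects reach neither the other live triples through $v$ nor the variables that determine $E$. Consequently $E$ and the blocked candidates of $v$ are the same as in the $v$-muted procedure, and a candidate lies in no actual obstacle precisely if it belongs to $L_D$.

We may thus compute in the independent model of Lemma~\ref{lem:local}. The law of $\cL_D$ is that of $\cL_\Gamma$ conditioned on the event $a\in\cL_\Gamma$, which has probability $e^{-\lambda(a)}$. Put
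\[
W=\sum_{x\in\cL_\Gamma\cap U}\nu(x)e^{\lambda(x)}\,.
\]
Given $\cL_\Gamma$, each random candidate passes all three tests independently with probability $cW$. By~\eqref{eq:U} we may restrict to $a\in U$. Up to $o(1)$, the sum in (iii) therefore equals
\[
\alpha(x_0)\,p_E\sum_{a\in U}\nu(a)e^{\lambda(a)}\,\EE\Bigl[\one\{a,x_0\in\cL_\Gamma\}\sum_{i=1}^R(1-cW)^{i-1}\Bigr]\,.
\]
The sum over $a$ produces a factor $W$ inside the expectation, and $W\sum_i(1-cW)^{i-1}\le1/c$. So the expression is at most $\alpha(x_0)p_Ee^{-\lambda(x_0)}/c=p_E/\sigma(x_0)$.
\end{proof}

\subsection{The final lists}
At the end of the procedure, the \emph{list} $L(v)$ consists of those $x\in\Omega_v$ for which there is no triple $vyz$ with $y,z$ coloured and $x\xi_y\xi_z$ forbidden. It is defined whether or not $v$ is coloured. Put
\[
\varphi_v=4\bigl(1-\nu_{v,t_v}(L(v))\bigr)^R\,.
\]
Note that $\varphi_v\ge1$ whenever $\nu_{v,t_v}(L(v))\le1/R$.

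\begin{lemma}\label{lem:lists}
For sufficiently large $\Delta$, every variable $v$ stays uncoloured with probability at most $CR^{-12}$. Moreover, if $T=vyz$ is a triple and the seeds of $y$ and $z$ are pinned with $t_y\ne t_z$, then $\EE\varphi_v\le CR^{-10}$.
\end{lemma}

\begin{proof}
We start with an estimate in the Poisson model at an arbitrary time. Condition on $t_v$ and write $\nu=\nu_{v,t_v}$. Let $D$ consist of the guards of $v$, with or without the placeholder. Fix $A_0\subseteq\Omega_v$ and $c\in(0,1]$. The law of $\cL_D$ is that of $\cL_\varnothing$ conditioned on containing $D$. By Lemma~\ref{lem:dist}(i), this event has probability at least $e^{-13\Lambda}$. Put $s=\nu(\cL_\varnothing\setminus A_0)$. Averaging over $D$ gives
\begin{equation}\label{eq:bias}
\EE\Bigl[\one\{\Gamma_v\cap A_0=\varnothing\}\bigl(1-c\,\nu(\cL_D\setminus A_0)\bigr)^R\Bigr]\le e^{13\Lambda}\,\EE\bigl[s^{12}(1-cs)^R\bigr]\le e^{13\Lambda}\Bigl(\frac{12}{cR}\Bigr)^{12}.
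\end{equation}
By Step 3 above and~\eqref{eq:U}, the probability that $v$ stays uncoloured is at most $o(1)$ plus the left side with $A_0=\varnothing$ and $c=\rho e^{-\Lambda}$. This proves the first assertion.

Next we bound $\sigma_{v,r+1}$ from below. Pin the seed of $v$ in the actual procedure, and add any $x\in\Omega_v$ as an unused entry. Let $q_t$ be the probability that no colour taken before time $t$ forms a hard pair with $x$. Apply Lemma~\ref{lem:dist}(iii) to the neighbours of $v$, with this event of type (E3). Since $\ell(x)\le4K$, we get
\[
q_t-q_{t+1}\le\frac{4KJ}m\Bigl(\frac{q_t}\rho+o(1)\Bigr)\,.
\]
As $m$ is large, $q_{r+1}\ge e^{-8KJ^2/\rho}-o(1)$. By~\eqref{eq:threat}, muting $v$ changes this probability by $o(1)$ on average over $x$. Now Lemma~\ref{lem:dist}(ii) shows that
\begin{equation}\label{eq:end}
\sigma_{v,r+1}(x)\ge\rho':=\Phi\bigl(\tfrac12e^{-8KJ^2/\rho}\bigr)\quad\text{outside a set of measure }o(1)\,.
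\end{equation}

For the second assertion, draw $R$ fresh \emph{test colours} from $\nu_{v,t_v}$. Then $\EE\varphi_v/4$ is the probability that none of them lies in $L(v)$. We compare the actual procedure with the $v$-muted procedure in which $y$ and $z$ have fresh seeds. The following statements all hold with probability at least $1-J^3KR^3/m-o(1)$.
\begin{enumerate}[label=(\arabic*)]
\item No test colour is threatened by $T$ or forms a heavy pair with an entry of $y$ or $z$.
\item At the other triples through $v$, no test colour forms a forbidden selection with two candidates that have equal times, or a forbidden selection with two candidates that contains two heavy pairs.
\item If $T'\ni v$ threatens a test colour, then $T'\setminus\{v\}$ is not close to $T$ when the test colours are not counted as entries.
\item When the test colours are counted, no triple through $v$ is tangled with respect to $S=T$.
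\end{enumerate}
For (2), note that two times agree with probability at most $1/m$ given all entries. Also, the selections of a triple that contain two heavy pairs have measure $O(\Delta^{-4/3})$. Statements (3) and (4) follow from~\eqref{eq:threat} and Lemma~\ref{lem:paths}(c).

Assume (1)--(4). By (3), the same test colours are blocked at the end of both procedures. By (B2), every actual obstacle misses $\Gamma_v$. By (4) and $(*)$, an actual obstacle that comes from a triple other than $T$ and contains a test colour also occurs in the muted procedure. Let $A_0$ be the actual obstacle coming from $T$, or $\varnothing$ if there is none. The pinned seeds leave at most $R^2+1$ possibilities for $A_0$.

By (1) and (2), a test colour outside $L(v)$ is blocked or lies in an actual obstacle. Here we use that colours taken at different times never form a hard pair. So $L(v)$ contains every test colour which, in the muted procedure, is unblocked and lies in $L_{\Gamma_v}\setminus A_0$. Apply Lemma~\ref{lem:local} at time $r+1$, then~\eqref{eq:end}, and then~\eqref{eq:bias} with $c=\rho'$, for each possible $A_0$. This gives $\EE\varphi_v\le CR^{-10}$.
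\end{proof}

\section{Embedding hypergraphs of bounded codegree}\label{sec:embed}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We keep the notation of Section~\ref{sec:proc}. The proof has three steps. We first measure how far the outcome of the procedure is from a solution. Then we fix an outcome whose defects are sparse in every neighbourhood. Finally we repair them.

\smallskip\noindent
\textbf{Step 1: Measuring the defects.}
For $T=vyz$, let $w_{T,v}$ be the largest value of $h(b,c)$ over the candidates $b$ of $y$ and $c$ of $z$. For fixed $v$ these numbers are independent, and $\EE w_{T,v}\le R^2J^2K/\Delta\le R^3/(40\Delta)$. Put
\[
s_{T,v}=\sum_{T'\ni v,\ T'\ne T}\min\{w_{T',v},w_{T,v}\}\qquad\text{and}\qquad\psi_{T,v}=\min\bigl\{1,(s_{T,v}-R^3)_+\bigr\}\,.
\]
Considering the largest term on the left side shows that
\begin{equation}\label{eq:cap}
\sum_{T\ni v,\ \psi_{T,v}<1}w_{T,v}\le R^3+2\,.
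\end{equation}
Given $w_{T,v}=w>0$, Chernoff's inequality yields $\PP(s_{T,v}>R^3)\le e^{-R^3/(2w)}\le we^{-R^3/4}$. Hence $\EE\psi_{T,v}\le R^3e^{-R^3/4}/\Delta$.

A triple is \emph{violated} if its variables are coloured with a forbidden selection. Define
\[
Y_y=\one\{y\text{ is uncoloured or in a violated triple}\}+\varphi_y+\sum_{T\ni y}\ \sum_{v\in T\setminus\{y\}}\bigl(\psi_{T,v}+2\varphi_vw_{T,v}\bigr)\,.
\]
A violated triple has two equal times or two heavy pairs. Indeed, suppose that its times are distinct. A forbidden selection with no heavy pair is then excluded by (B3). One with exactly one heavy pair is excluded by (B1) if that pair is hard. Otherwise it is excluded by an obstacle if the variable outside the pair comes last, and by (B2) if it does not.

So $y$ lies in a violated triple with probability at most $3J^3KR^3/m+o(1)$. By Lemma~\ref{lem:lists}, we have $\EE\varphi_y\le CR^{-10}+4/m$ and $\EE[\varphi_vw_{T,v}]\le(CR^{-10}+4/m)\,\EE w_{T,v}$. Altogether $\EE Y_y\le R^{-6}$, provided that $R$ and then $\Delta$ are large enough.

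\smallskip\noindent
\textbf{Step 2: Fixing the seeds.}
We show that the seeds can be chosen so that
\begin{equation}\label{eq:sparse}
Z_z:=\sum_{y\sim z}Y_y\le3R^{-6}\Delta\qquad\text{for every variable }z\,.
\end{equation}
We have $\EE Z_z\le2R^{-6}\Delta$. Moreover, $Z_z$ depends only on seeds within distance $r+3$ of $z$ in the whole of $G$, so it shares seeds with $\Delta^{O(1)}$ other such sums. By Theorem~\ref{thm:LLL} it suffices to show that~\eqref{eq:sparse} fails at a given $z$ with probability $\Delta^{-\omega(1)}$.

Take two independent copies of all seeds. Define live triples and the maxima $\hat w_{T,v}$ using the entries of both copies. Consider the symmetric matrix
\[
M_{uu'}=\one\{u=u'\}+\sum_{T\ni u,u'}\Bigl(\one\{T\text{ is live}\}+\sum_{v\in T}\hat w_{T,v}\Bigr)\,.
\]
Given the seeds of $u$, the summands belonging to the triples through $u$ are independent and bounded, with means $O(1/\Delta)$. Also $\EE\hat w_{T,u}\le R^3/(10\Delta)$. Put $\theta=\log^2\Delta$. By Chernoff's inequality, with probability $1-\Delta^{-\omega(1)}$ we have
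\begin{equation}\label{eq:typ}
\sum_{u'}M_{uu'}\le\theta\qquad\text{and}\qquad\sum_{T\ni u}\min\{\hat w_{T,u},1/\theta\}\le R^3
\end{equation}
for all $u$ within distance $2r+6$ of $z$ in the whole of $G$. Assume this. The second inequality implies $\psi_{T,v}\le\theta\hat w_{T,v}$, whichever copy of each seed is used.

Now replace the seed of one variable $u$ by its copy. Colours change only within live distance $r$ of $u$. Changing the colours in a triple $T\ni v$ changes $\mu(L(v))$ by at most $2\hat w_{T,v}$. So $\varphi_v$ changes by $O((M^{r+1})_{vu})$. If $u\notin T$, then $w_{T,v}$ is unchanged and $\psi_{T,v}$ changes by at most $\theta\hat w_{T,v}M_{vu}$. If $u\in T$, both change by at most $\theta\hat w_{T,v}$. It follows that $Y_y$ changes by $O(\theta\,(M^{r+2})_{yu})$.

By~\eqref{eq:typ} and the symmetry of $M$, the change in $Z_z$ is $O(\theta^{r+3})$ for each $u$. The absolute values of these changes sum to $O(\theta^{r+3}\Delta)$, so their squares sum to $O(\theta^{2r+6}\Delta)$. If~\eqref{eq:typ} fails, the squares still sum to $\Delta^{O(1)}$. Theorem~\ref{thm:moment} now gives $\|Z_z-\EE Z_z\|_q\le\Delta^{2/3}$ for every fixed $q$ and large $\Delta$. Markov's inequality completes this step.

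\smallskip\noindent
\textbf{Step 3: Repairing the colouring.}
Fix seeds satisfying~\eqref{eq:sparse}, and put
\[
B=\{y\colon Y_y\ge1\}\qquad\text{and}\qquad B_0=\{v\colon\nu_{v,t_v}(L(v))\le1/R\}\subseteq B\,.
\]
All variables outside $B$ are coloured and lie in no violated triple. A \emph{backup} for $y\notin B_0$ is a fresh sample from $\nu_{y,t_y}$ conditioned on $L(y)$. Its law is at most $(R/\beta)\mu$.

For $v\in B_0$, a \emph{conflict} of $x\in\Omega_v$ is a triple $vyz$ with $y,z\notin B$ and $x\xi_y\xi_z$ forbidden. Such a triple $T$ has $\psi_{T,v}<1$. So by~\eqref{eq:cap}, the colours with at most $2R^3+4$ conflicts have measure at least $1/2$.

Independently, each $v\in B$ now chooses a \emph{package} of new colours. If $v\notin B_0$, the package is one backup for $v$. If $v\in B_0$, we draw a \emph{leading colour} for $v$ from $\mu$ conditioned on having at most $2R^3+4$ conflicts. Its law is at most $2\mu$. For each of its conflicts $vyz$ we add backups for $y$ and $z$ to the package.

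A package covers at most $k=4R^3+9$ variables. Let $n_y$ be the number of packages covering $y$, and put $e_y=\EE n_y$. If $y\in B$, then $e_y=1$. Otherwise $e_y\le Y_y$, by the last term in the definition of $Y_y$. So $e_y\le\min\{1,Y_y\}$ in both cases.

Call a set of one, two, or three packages \emph{bad} if some triple has a forbidden selection of the following form. At least two of its colours come from these packages, and each of the packages is used. If the third colour does not come from them, it is $\xi_z$ for some $z\notin B$ that they do not cover.

Fix a triple and the sources of its three colours. We claim that the probability of such a selection is at most $(R/\beta)^2K/\Delta$ times the probability that the packages cover the required variables. To see this, reveal all leading colours except those that belong to the selection and are the only contribution of their package to it. This determines whether the required variables are covered. Suppose that a leading colour in the selection has been revealed. By linearity the triple is then one of its conflicts, so both other colours must be backups. In every case, at least two colours of the selection are still independent with laws at most $(R/\beta)\mu$, and the claim follows.

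Fix $v\in B$ and condition on its package. Let $i_y$ indicate that this package covers $y$. The other packages are independent and $e_y,e_z\le1$, so the conditional expectation of $n_y+n_z+n_yn_z$ is at most $3(i_y+i_z+e_y+e_z)$. Sum this over the at most $k$ variables $u$ covered by the package of $v$, and over the triples $uyz$. By the claim and~\eqref{eq:sparse}, the expected number of bad sets containing the package of $v$ is at most
\[
\frac{R^2K}{\beta^2\Delta}\cdot3k\bigl(k+3R^{-6}\Delta\bigr)\le\frac CR+o(1)<\frac1{12}\,.
\]
By Theorem~\ref{thm:LLL}, we can choose the packages so that no set is bad.

Give each covered variable one of its new colours, and let every other variable $y$ keep $\xi_y$. A triple with no covered variable is not violated. A triple with at least two covered variables is not violated, because no set is bad. Finally, suppose that a triple has exactly one covered variable. If its new colour is a backup, then that colour lies in its list. If it is a leading colour, then the triple is not one of its conflicts, since the other two variables are uncovered. So we have found a solution.
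\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lll}]
We may assume $\eps\le\frac12$. Let the forbidden selections of a triple have measure $q$, and let its three sets of hard pairs have measures $u_1,u_2,u_3$. For $\eta\le\frac12$, the selections containing hard pairs in two given places have measure at most $(2K/\Delta)^2$. Hence
\begin{equation}\label{eq:bonf}
(1-\eta)(u_1+u_2+u_3)\le q+12K^2/\Delta^2\,.
\end{equation}
Take $\eta=\eps/2$. Every variable then has mean load at most $(1-\eps+o(1))/(1-\eta)\le1-\eps/3$, and Theorem~\ref{thm:key} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P\subseteq\Omega^3$ be a palette of density at least $1-(1-\eps)/\Delta$. Apply Lemma~\ref{lem:lagr} to $Q=\Omega^3\setminus P$ to obtain a measure $\mu$, and order the vertices of $F$ arbitrarily. Take the pairs of vertices as variables, each with its own copy of the support of $\mu$. Every edge $i<j<k$ gives a triple $(ij,ik,jk)$, whose forbidden selections are those in $Q$.

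Two pairs lie in at most one common edge, and each pair lies in at most $\Delta$ edges. So this is a $(3,\Delta)$-system. By Corollary~\ref{cor:lll} it has a solution, which means that $F$ is $P$-colourable. The result now follows from Theorem~\ref{thm:palette}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may assume $\eps\le\frac12$. By supersaturation and the blow-up theorem (see~\cite[Section~2]{Ke}), it suffices to find a homomorphism from $F$ to every sufficiently large hypergraph $H$ of density at least $1-(3/2-\eps)/\Delta$.

Let $Q\subseteq V(H)^3$ consist of the ordered triples that do not form an edge. It has density at most $(3-\eps)/(2\Delta)$. With $G=F$ and the measure from Lemma~\ref{lem:lagr}, we obtain a $(5,\Delta)$-system whose solutions are homomorphisms. Since $Q$ is symmetric, $u_1=u_2=u_3$ in~\eqref{eq:bonf}. Only two of these terms contribute to the load of a given variable. With $\eta=\eps/6$, the mean load is therefore at most
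\[
\frac23\cdot\frac{(3-\eps)/2+o(1)}{1-\eps/6}\le1-\frac\eps7\,,
\]
and Theorem~\ref{thm:key} provides a solution.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

By Theorem~\ref{thm:main} and Example~\ref{ex:rodl}, the supremum of $\piu(F)$ over all hypergraphs of maximum codegree at most $\Delta$ is $1-(1+o(1))/\Delta$. The hypergraphs in Example~\ref{ex:rodl} are also quasirandom in the stronger sense of~\cite{RRS16}, where edges are counted between a set of vertices and a set of pairs. So the same formula holds for that notion.

Our results are asymptotic in $\Delta$. They do not determine $\piu(K_5^{(3)})$, and for large cliques they are less precise than the exact theorem of Lin and Zhou~\cite{LZ}. A common strengthening of that theorem and ours would be the exact analogue of~\eqref{eq:graphs}, which we have not been able to prove.

\begin{quest}
Is it true that for all sufficiently large $\Delta$, every hypergraph $F$ of maximum codegree at most $\Delta$ satisfies $\piu(F)\le1-1/\Delta$?
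\end{quest}

Theorem~\ref{thm:key} restricts the palettes that could give a negative answer. By~\eqref{eq:bonf}, for every fixed $\eta$ and after the reweighting of Lemma~\ref{lem:lagr}, all but an $o(1)$ fraction of their forbidden selections must contain a hard pair. It would also be interesting to extend Corollary~\ref{cor:lll} to constraints on any fixed number of variables.

\begin{thebibliography}{99}

\bibitem{BBLM} S.~Boucheron, O.~Bousquet, G.~Lugosi, and P.~Massart, \emph{Moment inequalities for functions of independent random variables}, Ann. Probab. \textbf{33} (2005), 514--560.

\bibitem{Bu} M.~Buci\'c, \emph{The uniform Tur\'an density of the tetrahedron}, arXiv:2609.11802.

\bibitem{Ch} S.~Chatterjee, \emph{A new method of normal approximation}, Ann. Probab. \textbf{36} (2008), 1584--1610.

\bibitem{DP} M.~Delcourt and L.~Postle, \emph{Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings}, arXiv:2204.08981.

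\bibitem{EL} P.~Erd\H os and L.~Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, Infinite and finite sets, North-Holland, 1975, 609--627.

\bibitem{ES} P.~Erd\H os and V.~T.~S\'os, \emph{On Ramsey--Tur\'an type theorems for hypergraphs}, Combinatorica \textbf{2} (1982), 289--295.

\bibitem{ESt} P.~Erd\H os and A.~H.~Stone, \emph{On the structure of linear graphs}, Bull. Amer. Math. Soc. \textbf{52} (1946), 1087--1091.

\bibitem{GS} S.~Glock and B.~Sudakov, \emph{An average degree condition for independent transversals}, J. Combin. Theory Ser. B \textbf{154} (2022), 370--391.

\bibitem{KK} R.~J.~Kang and T.~Kelly, \emph{Colorings, transversals, and local sparsity}, Random Structures Algorithms \textbf{61} (2022), 173--192.

\bibitem{Ke} P.~Keevash, \emph{Hypergraph Tur\'an problems}, Surveys in combinatorics 2011, Cambridge Univ. Press, 2011, 83--139.

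\bibitem{KP} T.~Kelly and L.~Postle, \emph{Fractional coloring with local demands and applications to degree-sequence bounds on the independence number}, arXiv:1811.11806.

\bibitem{KKL} B.~Kielak, D.~Kr\'al', A.~Lamaison, H.~Liu, X.~Shu, and Z.~Wu, \emph{Solution of uniform Tur\'an's Tetrahedron Problem}, arXiv:2609.08336.

\bibitem{La} A.~Lamaison, \emph{Palettes determine uniform Tur\'an density}, arXiv:2408.09643.

\bibitem{LZ} H.~Lin and W.~Zhou, \emph{The uniform Tur\'an density of large cliques}, arXiv:2612.48543.

\bibitem{LS} P.-S.~Loh and B.~Sudakov, \emph{Independent transversals in locally sparse graphs}, J. Combin. Theory Ser. B \textbf{97} (2007), 904--918.

\bibitem{MR} M.~Molloy and B.~Reed, \emph{Graph colouring and the probabilistic method}, Springer, 2002.

\bibitem{RS} B.~Reed and B.~Sudakov, \emph{Asymptotically the list colouring constants are $1$}, J. Combin. Theory Ser. B \textbf{86} (2002), 27--37.

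\bibitem{RRS16} Chr.~Reiher, V.~R\"odl, and M.~Schacht, \emph{Embedding tetrahedra into quasirandom hypergraphs}, J. Combin. Theory Ser. B \textbf{121} (2016), 229--247.

\bibitem{RRS18} Chr.~Reiher, V.~R\"odl, and M.~Schacht, \emph{On a Tur\'an problem in weakly quasirandom $3$-uniform hypergraphs}, J. Eur. Math. Soc. \textbf{20} (2018), 1139--1159.

\bibitem{Ro} V.~R\"odl, \emph{On universality of graphs with uniformly distributed edges}, Discrete Math. \textbf{59} (1986), 125--134.

\end{thebibliography}

\end{document}
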